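\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large \bf Quantum Velocity in $\kappa-$deformed Poincar\'e Algebra} \\

\vspace{2ex}

{\large \bf and the Exact Maximum Acceleration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6ex}

\centerline{ABSTRACT}
\begin{quote}
We study a quantum particle of mass $m$ in $d$ space dimensions,
obeying the commutators of the $\kappa-$deformed Poincar\'e algebra in
the Snyder basis and moving in an arbitrary time dependent potential.
No short distance cutoff is assumed. With $\lambda = 1/\kappa$, we
prove that a state of initial size $r_0$ has, after a time $t$, a mean
velocity obeying
$\bar v/\sqrt{1-\bar v^2} \le 2 (r_0 + t)/\lambda (d - 1 + \lambda m)$,
and that the coefficient is optimal. We then find the exact maximum of
the proper acceleration averaged over a long time. It is
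$1/\lambda\omega$, where $\omega^2$ is the lowest Dirichlet eigenvalue
of a spheroid, and it tends to $0.4158\ldots/\lambda$ for a light
particle in three dimensions. The corresponding maximum force is
$2/\pi\lambda^2$. The time average is essential: the instantaneous
acceleration has no bound.
\end{quote}

\newpage

{\bf 1.}
The $\kappa-$deformed Poincar\'e algebra ($\kappa$PA) \cite{kappa}
contains a length $\lambda = 1/\kappa$, and its different bases give
the doubly special relativity theories DSR1 and DSR2 \cite{dsr,glik}.
Whether this length limits acceleration was taken up by Rama
\cite{rama} in the classical limit. With the definition of velocity
given in \cite{lukvel}, it was shown there that a free particle has
$v_i = k_i/k_0$ in every basis, $k_\mu$ being the momentum in the
Snyder basis \cite{snyder}. It was then argued that, under a constant
force, the acceleration is at most of order $1/\lambda$. The argument
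assumes that the trajectory has no meaning until the particle has
covered a distance $x_{min} \simeq \lambda$. It concerns the coordinate
acceleration only, and it leaves the numerical coefficient open.

The idea of a maximum acceleration goes back to Caianiello
\cite{caian}. It also appears in string theory and in loop gravity
\cite{other}, and can be built into the geometry of spacetime
\cite{gallego}. For $\kappa-$deformed spacetime, Harikumar and
collaborators obtained bounds to first order in $\lambda$ by requiring
a deformed line element to be timelike; they also treated a Lorentz
invariant noncommutative spacetime \cite{hari}. Corda, Cafaro and
Bahreyni \cite{corda} obtained the estimate $4/l_{Planck}$ by evaluating
an argument of Pati \cite{pati} in the minimum uncertainty state of a
generalised uncertainty principle. As far as we know, no bound in this
setting has been derived from the equations of motion for arbitrary
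potentials, and no constant has been shown to be optimal.

In this paper we do both, for a quantum particle and to all orders in
$\lambda$. Let $\bar v$ be its mean velocity and
$u = |\bar v|/\sqrt{1 - \bar v^2}$. A body that starts from rest with
constant proper acceleration $a$ has $u = a t$, so $u/t$ is a time
averaged proper acceleration. We prove that, whatever the potential,
\begin{equation}\label{main1}
u(t) \le \frac{2 \, (r_0 + t)}{(d - 1 + \lambda m) \, \lambda} \; ,
\end{equation}
where $r_0$ is the initial size of the state, and that the coefficient
cannot be lowered. There is a state with $r_0 = 0$. For it, in three
dimensions, $u/t < 1/\lambda$ at all times. For processes that are long
compared with $\lambda$ and $r_0$ we find the exact maximum of $u/t$,
which is smaller. In three dimensions
\begin{equation}\label{main2}
a_{max} \to \frac{1}{j_{0,1} \, \lambda}
= \frac{0.4158\ldots}{\lambda} \quad {\rm as} \quad \lambda m \to 0 \; ,
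\end{equation}
where $j_{0,1}$ is the first zero of the Bessel function $J_0$. We also
find the exact maximum of the time averaged force.

Several ingredients are known. The representation of the Snyder
commutators on a sphere is standard \cite{sphere}, and our free
Hamiltonian is that of Lu and Stern \cite{lustern}. Our propagation
estimates are versions, for noncommuting coordinates, of maximal
velocity bounds \cite{mvb}. Our uncertainty relation is modelled on
those for the sphere and for position and velocity \cite{uncert}.
Bessel zeros are familiar from the optimal localisation of spherical
polynomials and the optimal encoding of a direction \cite{bessel}. The
new results are the limits on acceleration and the processes that
attain them.

The paper is arranged as follows. Section {\bf 2} sets up the dynamics.
Section {\bf 3} proves (\ref{main1}) and extends it to other bases.
Section {\bf 4} gives the upper bounds for long processes, and section
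{\bf 5} shows that they are attained. Section {\bf 6} contains a summary
and some open questions.

\vspace{4ex}

{\bf 2.}
Let $\hbar = c = 1$, $0 < \lambda m < 1$ and
$\mu = \sqrt{1 - \lambda^2 m^2}$. In the Snyder basis the positions,
momenta and angular momenta obey ${[}K_i, K_j{]} = 0$ and
\begin{equation}\label{alg}
{[}X_i, K_j{]} = i (\delta_{ij} + \lambda^2 K_i K_j) \; , \qquad
{[}X_i, X_j{]} = i \lambda^2 M_{ij} \; ,
\end{equation}
with $i, j = 1, \ldots, d$. They act on square integrable functions on
the unit sphere $S^d = \{ (\eta_i, z) : \eta^2 + z^2 = 1 \}$ by
\begin{equation}\label{rep}
K_i = \frac{\eta_i}{\lambda z} \; , \quad
X_i = i \lambda (z \partial_i - \eta_i \partial_z) \; , \quad
M_{ij} = - i (\eta_i \partial_j - \eta_j \partial_i) \; .
\end{equation}
The $X_i/\lambda$ and $M_{ij}$ generate the rotations of the sphere.
Therefore
\begin{equation}\label{R}
R^2 \equiv \sum_i X_i^2 + \lambda^2 \sum_{i<j} M_{ij}^2
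= - \lambda^2 \Delta
\end{equation}
commutes with every $X_i$, where $\Delta$ is the Laplacian on $S^d$. It
equals $\lambda^2 n (n + d - 1)$ on the space ${\cal H}_n$ of spherical
harmonics of degree $n$. We write $\Pi_n$ for the projection on
${\cal H}_n$. The sum ${\cal P}_N$ of the ${\cal H}_n$ with $n \le N$
consists of the polynomials in $(\eta, z)$ of degree at most $N$.

The size of a normalised state is defined to be
$r = \| R \psi \| = \lambda \| \nabla \psi \|$. This is its root mean
square distance from the origin, with an orbital term that disappears
as $\lambda \to 0$. The constant function has $X_i \psi = 0$ and
$r = 0$.

Let $W = \sqrt{1 - \mu^2 z^2}$. The mass shell $k_0^2 = K^2 + m^2$ is
solved by $k_0 = W/\lambda z$, the two hemispheres being its two
sheets. The basis independent velocity of \cite{rama} and the inverse
Lorentz factor are the smooth functions
\begin{equation}\label{vw}
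v_i = \frac{K_i}{k_0} = \frac{\eta_i}{W} \; , \qquad
w = \frac{m}{k_0} = \frac{\lambda m z}{W} \; , \qquad
v^2 + w^2 = 1 \; .
\end{equation}
We fix the free Hamiltonian by requiring $i {[}E, X_i{]} = v_i$. Up to
a constant, this gives
\begin{equation}\label{E}
E = - \frac{\arcsin \mu z}{\lambda \mu} \; , \qquad
\lambda |\nabla E| = |v| \le 1 \; , \qquad
|E| \le \frac{|w|}{\lambda^2 m} \; ,
\end{equation}
where we used $|\arcsin x| \le |x|/\sqrt{1 - x^2}$. For $z > 0$ one has
$E + \pi/2\lambda\mu = (\lambda\mu)^{-1} \arctan (\lambda k_0/\mu)$.
This is the Hamiltonian of \cite{lustern}, and it tends to $k_0$ as
$\lambda \to 0$.

The state evolves in a time $t$ under $H = E + V(t)$. In the language
of \cite{rama} this is a choice of basis. The operator
$P_0 = (\lambda\mu)^{-1} \arcsin (\lambda K_0/\sqrt{1 + \lambda^2 K^2})$
commutes with the $X_i$ in the full $\kappa$PA. In this basis the
Hamiltonian function $p_0 - E - V$ of \cite{rama} generates the
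Heisenberg equations of $H$, with $t$ as the evolution parameter. On a
free classical trajectory both $dx_i/dt$ and $dx_i/dx_0$ equal
$k_i/k_0$, so $t$ runs at the same rate as the coordinate $x_0$. During
the interaction the two can differ, and our time is always $t$.

The potential may be any Hermitian function of $X_1, \ldots, X_d$ and
$t$, of any strength and with any operator ordering. Such a function
maps each finite dimensional space ${\cal H}_n$ to itself. All that we
assume is the following: {\em the propagator $U(t)$ of $V(t)$ alone is
unitary, piecewise strongly continuous, and commutes with $R$.} A jump
of $U$ is called a kick. Since $E$ is bounded, a kick is a limit of
short pulses. The wave function may take values in another Hilbert
space, on which $V$ also acts. Thus the upper bounds below cover spin,
and other particles or fields coupled to the position of the particle.

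Write $\psi = U \tilde\psi$, so that
$i \, d\tilde\psi/dt = U^{-1} E U \tilde\psi$. The smooth function $E$
is a bounded operator on the domain of each power $R^l$, and $U$ is an
isometry of this domain. Hence the Dyson series converges there. The
norm $\| R^l \psi \|$ is continuous in $t$, and between kicks
\begin{equation}\label{evol}
\frac{d}{dt} \| R^l \psi \|^2
= 2 \, {\rm Im} \, \langle R^l \psi, R^l E \psi \rangle \; .
\end{equation}
The potential does not appear in this equation.

We use two measures of the motion,
\begin{equation}\label{uG}
u = \frac{|\bar v|}{\sqrt{1 - \bar v^2}} \; , \quad
\bar v_i = \langle v_i \rangle \; ; \qquad
\Gamma = \langle w^2 \rangle^{-1/2}
= \langle 1 - v^2 \rangle^{-1/2} \; .
\end{equation}
Here $\bar v$ is the velocity with which the centre of the wave packet
moves once the potential is switched off. For rectilinear motion
$du/dt$ is the associated proper acceleration. The quantity $u$ is
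large only if the packet is both fast and well collimated. The Lorentz
factor $\Gamma$ is insensitive to direction, and $m \Gamma/t$ measures
the time averaged force.

\vspace{4ex}

{\bf 3.}
Take $l = 1$ in (\ref{evol}). The right hand side is
$2 \lambda^2 \, {\rm Im} \, \langle \nabla \psi, \psi \nabla E \rangle$,
which is at most $2 r$ by (\ref{E}). Hence, with $r_0 = r(0)$,
\begin{equation}\label{cone1}
r(t) \le r_0 + t \; .
\end{equation}

Next consider any state of finite size, and choose the first axis along
$\bar v$. We have $i {[}E, X_1{]} = v_1$ and, for each $j \ge 2$,
$i {[}M_{1j}, v_j{]} = v_1$. The inequality
$|\langle {[}A, B{]} \rangle| \le 2 \| A \psi \| \, \| B \psi \|$ and the
bound on $|E|$ in (\ref{E}) give
\begin{equation}\label{rob}
\lambda m \, |\bar v| \le \frac{2}{\lambda} \,
\| X_1 \psi \| \, \| w \psi \| \; , \qquad
|\bar v| \le 2 \, \| M_{1j} \psi \| \, \| v_j \psi \| \; .
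\end{equation}
Add these $d$ inequalities, apply the Cauchy--Schwarz inequality, and
put $\nu = d - 1 + \lambda m$. Then
\[
\nu |\bar v| \le \frac{2}{\lambda}
\Big\langle X_1^2 + \lambda^2 \sum_{j \ge 2} M_{1j}^2 \Big\rangle^{1/2}
\Big\langle w^2 + \sum_{j \ge 2} v_j^2 \Big\rangle^{1/2} \; .
\]
The first square root is at most $r$ by (\ref{R}). The second equals
$\langle 1 - v_1^2 \rangle^{1/2} \le \sqrt{1 - \bar v^2}$ by (\ref{vw}).
Thus
\begin{equation}\label{kin}
u \le \frac{2 r}{\nu \lambda} \; .
\end{equation}
This relation involves no clock. Together with (\ref{cone1}) it proves
(\ref{main1}) for every potential and every initial state.

In particular, the particle can follow a trajectory of constant proper
acceleration $a$, from rest and for a time $t$, only if
\begin{equation}\label{amax1}
a \le \frac{2}{\nu \lambda} \left( 1 + \frac{r_0}{t} \right) \; .
\end{equation}
For $d = 3$ the prefactor is less than $1/\lambda$ for every mass. Since
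$|\bar v| \le u$, the mean coordinate acceleration $|\bar v|/t$ obeys
the same bound. The role of the assumed cutoff $x_{min}$ is now played
by the size of the state, which the algebra itself ties to the velocity.

There is a similar bound on $\Gamma$. Let $s = \| z \psi \|$. Multiply
the identity $\nabla \cdot (z \nabla z) = 1 - (d+1) z^2$ by $|\psi|^2$
and integrate by parts. This gives $1 - (d+1) s^2 \le 2 s r/\lambda$,
and hence $1/s \le 2 r/\lambda + \sqrt{d+1}$. Since
$|w| \ge \lambda m |z|$,
\begin{equation}\label{force1}
m \Gamma(t) \le \frac{2 (r_0 + t)}{\lambda^2}
+ \frac{\sqrt{d+1}}{\lambda} \; .
\end{equation}

We now show that the coefficient in (\ref{main1}) is optimal. Let $e$ be
the point $\eta_1 = 1$. Near it use the coordinates
$y = (z, \eta_2, \ldots, \eta_d)$, and define
\begin{equation}\label{Q}
Q(y) = \lambda^2 m^2 y_1^2 + y_2^2 + \cdots + y_d^2 \; , \qquad
{\rm so \ that} \quad 1 - v_1^2 = Q/W^2 \; .
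\end{equation}
Near $e$ one has $2 (1 - v_1) = Q + {\cal O}(|y|^4)$, and in every state
$1 - \bar v^2 \le \langle 2 (1 - v_1) \rangle$. Take
\[
\psi \propto \chi \, \exp \Big( - \frac{N^2}{2}
( \lambda m y_1^2 + y_2^2 + \cdots + y_d^2 ) \Big) \; ,
\]
where $\chi$ is a smooth cutoff, even in $y$ and equal to one near $e$.
As $N \to \infty$, Gaussian integration gives
$N^2 \langle 2 (1 - v_1) \rangle \to \nu/2$ and
$r^2/\lambda^2 N^2 \to \nu/2$. Hence $u/r \to 2/\nu\lambda$. This state
is produced by the kick $e^{i \pi X_1/2\lambda}$ from a state of the
same size that is centred at $z = 1$ and has $\bar v = 0$. So a short
pulse of constant force, acting on a particle at rest, saturates
(\ref{main1}) in the limit. The example also shows that $r_0$ cannot be
dropped.

Note that the time average, quantum mechanics and the deformation are
all needed. Take $V = - f X_1$. For a packet concentrated near $z = 1$,
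$d\bar v_1/dt = f \langle i {[}v_1, X_1{]} \rangle$ is close to $f/m$,
which is unbounded. For a classical particle starting at $x = k = 0$,
one has $dk_1/dt = f (1 + \lambda^2 k_1^2)$, so any $u$ is reached in
any given time if $f$ is large enough. The same holds for a quantum
particle when $\lambda = 0$.

The bounds extend to other bases, and to a theory with positive
energies only. Restrict to functions that are even under the antipodal
map, replace $z$ by $|z|$ in $E$, and multiply $v$ and $w$ by the sign
of $z$. Then (\ref{rob}) is unchanged, since $E(|z|)$ is Lipschitz and
the $M_{ij}$ commute with $z$. Let the free Hamiltonian be the energy
$E_h(K)$ in any basis for which
\[
c_h = \sup \; (1 + \lambda^2 K^2) \, |dE_h/dK|
= \sup \; \lambda |\nabla E_h|
\]
is finite. Then $r \le r_0 + c_h t$, so (\ref{main1}) and (\ref{force1})
hold with $t$ replaced by $c_h t$. For DSR2,
$E_h = k_0/(\lambda k_0 + \sqrt{1 + \lambda^2 m^2})$ and
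$c_h = \sqrt{1 + \lambda^2 m^2}$. For the third theory introduced in
\cite{rama}, $E_h = k_0/\sqrt{1 + \lambda^2 K^2}$ and $c_h \le 1$.

The argument also applies to the bicross product coordinates of DSR1,
used in section 4 of \cite{rama}. There $x_i = i \partial/\partial p_i$,
and the mass shell fills the ball $|p| < 1/\lambda$. Choose $E(p)$ with
$\partial E/\partial p_i = k_i/k_0$ in the ball, continue it by a
constant outside, and let $r^2 = \langle x^2 \rangle$. Any $V(x, t)$
commutes with $x^2$, so (\ref{cone1}) holds. If the final state is
supported in the ball, then
$\sum_j \| M_{1j} \psi \|^2 \le r^2/\lambda^2$. For $d \ge 2$, the second
inequality in (\ref{rob}) now gives
$u \le 2 (r_0 + t)/(d - 1) \lambda$.

\vspace{4ex}

{\bf 4.}
We return to the dynamics of section {\bf 2}, with $d$, $\lambda$ and
$m$ fixed. By a {\em long sequence} we mean a sequence of processes,
each with its own potential and initial state, whose durations obey
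$T \to \infty$ and $r_0/T \to 0$. Let $B$ be the unit ball in
$\mathbb{R}^d$, and define
\begin{equation}\label{omega}
\omega^2 = \inf \int_B \Big( \lambda^2 m^2 |\partial_1 F|^2
+ \sum_{j \ge 2} |\partial_j F|^2 \Big) \, d^d \xi \; ,
\end{equation}
where the infimum is over normalised $F$ in the Sobolev space
$H^1_0(B)$, that is, with Dirichlet boundary conditions. Thus $\omega^2$
is the lowest Dirichlet eigenvalue of the spheroid with semiaxes
$(1/\lambda m, 1, \ldots, 1)$. We show that every long sequence obeys
\begin{equation}\label{long}
\limsup \frac{u(T)}{T} \le a_{max} \equiv \frac{1}{\lambda \omega} \; ,
\qquad
\limsup \frac{m \Gamma(T)}{T} \le f_{max} \equiv \frac{2}{\pi \lambda^2}
\; .
\end{equation}

{\em (i) For any $\epsilon > 0$, the probability that
$R > (1 + \epsilon) T$ at time $T$ tends to zero.} Fix
$0 < \delta < \epsilon/2$. The initial probability of $R > \delta T$ is
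at most $(r_0/\delta T)^2 \to 0$. By unitarity we may therefore assume
that $R \le \delta T$ initially. For even $l$, the Leibniz rule gives
\[
{[}R^l, E{]} = - l \lambda^2 \, \nabla E \cdot \nabla R^{l-2} + D_l \; ,
\]
where $D_l$ is a differential operator of order at most $l - 2$ with
smooth coefficients. By (\ref{E}) and the elliptic estimate for
$\Delta$,
\[
\| {[}R^l, E{]} \psi \| \le l \, \| R^{l-1} \psi \|
+ C_l \, ( \| R^{l-2} \psi \| + 1 ) \; ,
\]
with $C_l$ independent of the potential. Put
$\rho = \| R^l \psi \|^{1/l}$, so that $\| R^j \psi \| \le \rho^j$ for
$j \le l$. Only the commutator contributes to the imaginary part in
(\ref{evol}), and we obtain
\[
\frac{d\rho}{dt} \le 1 + \frac{C_l}{l} \, ( \rho^{-1} + \rho^{1-l} ) \; .
\]
For large $T$ the right hand side is at most $1 + \delta$ whenever
$\rho \ge \delta T$. Hence $\rho(T) \le (1 + 2\delta) T$. By Markov's
inequality, the limit superior of the probability in question is at
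most $((1 + 2\delta)/(1 + \epsilon))^{2l}$. Since $l$ is arbitrary, it
vanishes.

{\em (ii) For any $0 < \omega' < \omega$ there is a constant $A$ such
that, for all $N \ge A$ and $\phi \in {\cal P}_N$,}
\begin{equation}\label{loc}
\langle \phi, \min (N^2 Q, A) \, \phi \rangle
\ge \omega'^2 \, \| \phi \|^2 \; .
\end{equation}
If not, there is a sequence of normalised $\phi \in {\cal P}_N$
violating (\ref{loc}), with $N \ge A \to \infty$. Use $y$ as a
coordinate on each of the hemispheres $\pm \eta_1 > 0$, and put
$g_N^\pm(Y) = N^{-d/2} \phi(y = Y/N)$. On compact sets of $Y$ the
rescaled metric tends to the Euclidean one, with all its derivatives.
Since $\| \nabla \phi \|^2 \le N (N + d - 1)$, the $g_N^\pm$ are locally
bounded in $H^1$. By Rellich's theorem a subsequence converges locally
in $L^2$, to limits $g^\pm$.

Because $Q \ge \lambda^2 m^2 |y|^2$, the probability of $|Y| > L$ is at
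most $\omega'^2/\min (\lambda^2 m^2 L^2, A)$. So no probability is lost
in the limit, and
\begin{equation}\label{limit}
\| g^+ \|^2 + \| g^- \|^2 = 1 \; , \qquad
\sum_\pm \int Q(Y) \, |g^\pm|^2 \, d^d Y \le \omega'^2 \; .
\end{equation}
On ${\cal P}_N$ the operator $N^{-2} \Delta$ has norm $1 + o(1)$. Pair
its $l$th power with a rescaled test function $\varphi$ and pass to the
limit. This gives
$|\langle \Delta_Y^l \varphi, g^\pm \rangle| \le \| \varphi \|$. The
Fourier transforms $F^\pm$ of $g^\pm$ therefore obey
$\| \, |\xi|^{2l} F^\pm \| \le 1$ for every $l$, and so vanish outside
$B$. By (\ref{limit}) they lie in $H^1(\mathbb{R}^d)$, and hence in
$H^1_0(B)$. Plancherel's theorem and (\ref{omega}) now show that the
last sum in (\ref{limit}) is at least $\omega^2$, a contradiction.

Being an inequality between quadratic forms, (\ref{loc}) also holds for
vector valued wave functions.

{\em (iii) The bound on $u$.} Let
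$N = \lceil (1 + \epsilon) T/\lambda \rceil$. By (i), the final state
differs from an element of ${\cal P}_N$ by $o(1)$ in norm. Choose the
first axis along $\bar v$. Then (\ref{Q}) gives
$1 - \bar v^2 \ge \langle 1 - v_1^2 \rangle \ge \langle Q \rangle$. The
function $\min (N^2 Q, A)$ is bounded uniformly in $N$, so (\ref{loc})
implies $N^2 (1 - \bar v^2) \ge \omega'^2 - o(1)$. Hence
$\limsup u/T \le (1 + \epsilon)/\lambda\omega'$. Letting
$\epsilon \to 0$ and $\omega' \to \omega$ gives the first bound in
(\ref{long}).

{\em (iv) The bound on $\Gamma$.} For $d = 1$ one has
$\omega = \pi \lambda m/2$. So (ii) states that, for any $0 < c < \pi/2$,
there is an $A$ such that
\begin{equation}\label{circle}
\int G \, |p|^2 \, d\theta \le (A - c^2) \int |p|^2 \, d\theta \; , \qquad
G = \max (A - N'^2 \cos^2 \theta, \, 0) \; ,
\end{equation}
for all trigonometric polynomials $p$ of degree at most $N'$, with $N'$
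large.

For general $d$ write $(\eta, z) = (\hat n \sin \theta, \cos \theta)$,
with $\hat n$ a unit vector and $0 \le \theta < 2\pi$. The measure is
proportional to $|\sin \theta|^{d-1} d\theta \, d\hat n$. If
$\phi \in {\cal P}_N$, then at fixed $\hat n$ the function
$p = \phi \sin^d \theta$ is a trigonometric polynomial of degree at most
$N' = N + d$. One has $|p|^2 \le |\phi|^2 |\sin \theta|^{d-1}$
everywhere, and the ratio of the two sides tends to one uniformly on the
support of $G$. Integrating (\ref{circle}) over $\hat n$ therefore gives
\[
\langle \phi, \min (N'^2 z^2, A) \, \phi \rangle
\ge (c^2 - o(1)) \, \| \phi \|^2 \; .
\]
As in (iii), the final state then has
$N^2 \langle z^2 \rangle \ge c^2 - o(1)$. Since
$w^2 \ge \lambda^2 m^2 z^2$, the second bound in (\ref{long}) follows.

\vspace{4ex}

{\bf 5.}
We now show that each bound in (\ref{long}) is attained by a long
sequence with $\bar v(0) = 0$. The particle first spreads freely, and a
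single kick then collimates and launches it. The idea is that of delta
kick cooling \cite{kick}.

{\em (i) The final state.} Let $F$ be smooth, normalised and supported
in $|\xi| \le 1 - 2\delta$, and let
$g(Y) = (2\pi)^{-d/2} \int F(\xi) \, e^{i \xi \cdot Y} d^d \xi$. Then
$g(N y)$ is a superposition of the functions $e^{i N |\xi| x}$, with
$x = \xi \cdot y/|\xi| \in [-1, 1]$.

We use Bernstein's estimate \cite{tref}. If a function is analytic and
bounded by $M$ inside the ellipse with foci $\pm 1$ and semiminor axis
$\sinh \sigma$, then its Chebyshev series truncated at degree $n$ has
error at most $2 M e^{-n\sigma}/(e^\sigma - 1)$ on $[-1, 1]$. Here
$M = e^{(1 - 2\delta) N \sinh \sigma}$. Taking
$n = \lfloor (1 - \delta) N \rfloor$ and $\sigma$ small, we obtain a
polynomial $\tilde g_N(y)$ of degree $n$ that differs from $g(N y)$ by
an exponentially small amount. Define the normalised state
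\begin{equation}\label{target}
\Psi \propto \Big( \frac{1 + \eta_1}{2} \Big)^{\lfloor \delta N \rfloor}
\, \tilde g_N(y) \; \in \; {\cal P}_N \; .
\end{equation}
The first factor is at most one, is exponentially small for
$\eta_1 \le 0$, and tends to one near $e$ at fixed $N y$. Since $g$
decays rapidly, dominated convergence gives
$\langle \eta_1 \rangle \to 1$ and
\begin{equation}\label{values}
N^2 \langle 2 (1 - v_1) \rangle \to \int Q \, |g|^2 \, d^d Y \; , \qquad
N^2 \langle w^2 \rangle \to \lambda^2 m^2 \| \partial_1 F \|^2 \; .
\end{equation}
The first limit is the integral in (\ref{omega}). It remains to produce
$\Psi$ in the time $T = \lambda N$ from a state with $r_0 = o(T)$.

{\em (ii) Its distribution in $R$.} Let $z = \cos \theta$, and let
$Z_n(z) \in {\cal H}_n$ be the normalised zonal harmonics, with
$Z_n(1) > 0$. They obey
\begin{eqnarray}
z Z_n & = & \alpha_n Z_{n+1} + \alpha_{n-1} Z_{n-1} \; , \nonumber \\
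\sin \theta \, \partial_\theta Z_n & = & n \alpha_n Z_{n+1}
- (n + d - 1) \alpha_{n-1} Z_{n-1} \; , \label{rec}
\end{eqnarray}
where $\alpha_n^2 = (n+1)(n+d-1)/[(2n+d)^2 - 1]$ for $n \ge 1$, so that
$\alpha_n \to 1/2$. The first line is the Gegenbauer recurrence, and the
second follows by applying $\Delta$ to it. For harmonics of orbital
angular momentum $\ell$, the numerator of $\alpha_n^2$ is replaced by
the smaller number $(n - \ell + 1)(n + \ell + d - 1)$. So
$\| \Pi_{n+1} z \Pi_n \| = \alpha_n$, and by rotation symmetry the same
holds for $\eta_1$.

Let $b_n = \| \Pi_n \Psi \|$. Since $\Psi$ concentrates at a point,
$b_n \to 0$ for each fixed $n$. Hence
\[
\langle \eta_1 \rangle \le 2 \sum_n \alpha_n b_n b_{n+1}
= \sum_n b_n b_{n+1} + o(1) \; .
\]
As $\langle \eta_1 \rangle \to 1$ and $\sum b_n^2 = 1$, it follows that
\begin{equation}\label{slow}
\sum_n (b_{n+1} - b_n)^2 \to 0 \; .
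\end{equation}

{\em (iii) Free motion.} The speed
$\beta(\theta) = \lambda \, \partial_\theta E = \sin \theta/W$ increases
from $0$ to $1$ on $[0, \pi/2]$, so it has a uniformly continuous
inverse there. Define $\theta_n$ in this interval by
$\beta(\theta_n) = \min (n/N, 1)$, and put
\begin{equation}\label{Phi}
\Phi = \sum_{n \le N} \Phi_n Z_n \; , \qquad
\Phi_n = b_n e^{i S_n} \; , \qquad
S_{n+1} - S_n = \theta_n \; .
\end{equation}
Write $\simeq$ for equality up to a sequence whose $\ell^2$ norm tends
to zero. From (\ref{rec}), (\ref{slow}) and
$\sup_n |\theta_{n+1} - \theta_n| \to 0$, we find
\begin{equation}\label{symb}
(z \Phi)_n \simeq \cos \theta_n \, \Phi_n \; , \qquad
\frac{1}{N} (\sin \theta \, \partial_\theta \Phi)_n
\simeq - i \, \frac{n}{N} \sin \theta_n \, \Phi_n \; .
\end{equation}
The properties of $b_n$ used here persist when $b_n$ is multiplied by
$\cos \theta_n$, so the first relation can be iterated. By the
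Weierstrass theorem, $(q(z) \Phi)_n \simeq q(\cos \theta_n) \Phi_n$ for
every continuous function $q$.

Take the initial state $\psi(0) = e^{i T E} \Phi$. It is rotationally
symmetric, so $\bar v(0) = 0$. Its size obeys
\begin{eqnarray}
\frac{r_0^2}{T^2} & = &
\Big\| \frac{1}{N} \partial_\theta \Phi + i \beta \Phi \Big\|^2
\nonumber \\
& = & \frac{\| \partial_\theta \Phi \|^2}{N^2} + \| \beta \Phi \|^2
+ 2 \, {\rm Re} \, \Big\langle \frac{i}{W} \Phi, \,
\frac{1}{N} \sin \theta \, \partial_\theta \Phi \Big\rangle \; .
\label{r0}
\end{eqnarray}
Let $J = \sum (n/N)^2 b_n^2$. The first term is $J + o(1)$ by (\ref{R}).
The second is $J + o(1)$, because $\beta^2$ is a continuous function of
$z$ and $\beta(\theta_n) = n/N$. The third is $- 2 J + o(1)$ by
(\ref{symb}). Hence $r_0/T \to 0$, and free motion for a time $T$ turns
$\psi(0)$ into $\Phi$.

{\em (iv) The kick.} The states $\Phi$ and $\Psi$ have the same norm
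$b_n$ in each ${\cal H}_n$. So a unitary operator commuting with $R$
maps $\Phi$ to $\Psi$. For $d \ge 2$ the $X_i$ generate $so(d+1)$, under
which the ${\cal H}_n$ are irreducible and inequivalent. By the
Burnside--Jacobson density theorem, every operator on ${\cal P}_N$ that
preserves each ${\cal H}_n$ is a polynomial in the $X_i$. Thus the kick
can be taken to be $e^{- i V(X)}$, with $V$ a Hermitian polynomial.

For $d = 1$ take $F$ even. Then $\Psi$ is even in $z$ and $\Phi$ is even
in $\eta_1$. The Fourier coefficients of both states at $\pm n$ have
modulus $b_n/\sqrt{2}$ for $n \ge 1$, so the kick can again be taken to
be a function of $X_1$.

This completes the process. Smooth compactly supported $F$ bring the
integral in (\ref{omega}) arbitrarily close to $\omega^2$. They also
bring $\| \partial_1 F \|^2$ arbitrarily close to $\pi^2/4$, if they are
concentrated near the diameter along the first axis. By (\ref{values})
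and (\ref{long}), diagonal sequences then have $u(T)/T \to a_{max}$ and
$m \Gamma(T)/T \to f_{max}$ respectively.

For $d = 1$ the result is $a_{max} = 2/\pi m \lambda^2 = f_{max}/m$. For
$d \ge 2$, $\omega$ increases with $\lambda m$. Every slice of $B$ at
fixed $\xi_1$ is a $(d-1)-$dimensional ball of radius at most one, so
$\omega \ge j_{(d-3)/2, 1}$, the first zero of $J_{(d-3)/2}$. Trial
functions concentrated near $\xi_1 = 0$ show that this value is the
limit of $\omega$ as $\lambda m \to 0$. For $d = 3$, the other endpoint
$\lambda m = 1$ gives $\omega = \pi$. Hence
\begin{equation}\label{three}
\frac{1}{\pi \lambda} \le a_{max} \le \frac{1}{j_{0,1} \, \lambda}
\qquad (d = 3) \; ,
\end{equation}
and (\ref{main2}) follows.

Note that the states (\ref{target}) lie near the equator $z = 0$, where
$|K| \gg \kappa$, and contain both signs of $k_0$. The limit
(\ref{main2}) does not depend on the negative sign. Translating $g$ in
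$Y_1$ makes the probability of $k_0 < 0$ as small as one likes, and it
changes only the term proportional to $\lambda^2 m^2$ in (\ref{omega}).

\vspace{4ex}

{\bf 6.}
To summarise, a maximum acceleration follows from the commutators of
the $\kappa$PA in the quantum theory, with no assumed cutoff. No
potential can make a state grow faster than light, and a state of
limited size has a limited velocity. This gives (\ref{main1}), whose
coefficient is optimal. For long processes the exact maxima of the time
averaged proper acceleration and force are, in ordinary units,
$c^2/\lambda\omega$ and $2 \hbar c/\pi\lambda^2$. For $d \ge 2$ the first
is set by collimation, and is of the mass independent order $1/\lambda$
anticipated in \cite{rama}. The upper bounds apply to each constituent
of a system whose interactions depend on positions.

Several questions remain. Our time is the evolution parameter, and it
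would be of interest to formulate the bounds with the operator $X_0$ as
the clock during the interaction. Couplings that depend on momentum,
such as vector potentials, need not commute with $R$ and are not
covered. The constants in (\ref{long}) were obtained for the Hamiltonian
(\ref{E}) on both sheets of the mass shell; for the other bases in
section {\bf 3} we have only the bounds at finite time. Finally, ours is
a theory of a fixed number of accelerated particles. Whether the bounds
imply a limiting temperature, as asked in \cite{rama}, is a question for
the corresponding field theory.

\end{document}
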